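\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathbb V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathcal D}
\newcommand{\ee}{\mathcal E}
\newcommand{\oo}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\dta}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\sg}{\sigma}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\defn}{\medskip\noindent{\bf Definition. }}

\title[Valuations in several variables]{Geometric parametrization of valuations in several variables}
\author{Claude}
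\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an arbitrary valued field, we parametrize the poset of all valuations on a polynomial ring in any number of variables by nests of irreducible polydiskoids. This extends a theorem of Nart and Novacoski for one variable, two features of which are shown to break down in higher dimension.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(K,v)$ be a valued field. We fix a nonzero divisible ordered abelian group $\La$ containing $vK$, and an algebraically closed valued extension $(\Om,v)$ of $K$ with value group $\La$. If $v$ is nontrivial, the basic choice is the divisible hull $\Gamma$ of $vK$, together with an algebraic closure $\overline K$ of $K$.

Write $K[x]=K[x_1,\dots,x_n]$. Let $\V_n$ be the set of all valuations $\mu\colon K[x]\to\La\infty$ extending $v$, with arbitrary support, ordered by
\[
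\mu\le\nu\ \Longleftrightarrow\ \mu(f)\le\nu(f)\ \mbox{ for all }f\in K[x].
\]
Every extension of $v$ to $K[x]$ belongs to $\V_n$ for a suitable $\La$.

For $n=1$ this poset is well understood. Over $\overline K$, it is described by balls and nests of balls \cite{APZ,Kuhl}. Bengu\c{s}-Lasnier conjectured that the diskoids of R\"uth \cite{Ruth} parametrize the residue-transcendental valuations over any $K$ \cite{BL}. Nart and Novacoski proved this, and identified the whole poset with a space of diskoids and nests of diskoids defined over the henselization $K^h$ \cite[Theorem 3.1]{NN}. See \cite{NS,Faber} for later work in one variable.

For $n>1$, the closest results known to us concern real-valued valuations. Over a complete field, Poineau showed that an Abhyankar point is the only Shilov point of some rational domain \cite{P1}. Over a maximally complete field, he approximated an arbitrary point by affinoid domains, which may however have several Shilov points \cite{P2}. For trivial or discrete $v$ of residue characteristic zero, resolution of singularities yields monotone approximations by quasi-monomial valuations \cite{JM,BFJ}.

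In this paper we parametrize the whole poset $\V_n$, for every $n$ and every $(K,v)$. A {\bf polydiskoid} is a nonempty bounded set
\begin{equation}\label{polyd}
D=\{c\in\Om^n\mid v(f_1(c))\ge\dta_1,\dots,v(f_r(c))\ge\dta_r,\ v(g(c))=\epsilon\},
\end{equation}
where $f_i,g\in K[x]$, $\dta_i\in\La\infty$ and $\epsilon\in\La$. It is {\bf irreducible} if, whenever it is covered by two sets of the form $\{v(f)>\alpha\}$, it is contained in one of them. We consider the downward directed families $\dd$ of irreducible polydiskoids such that every hypersurface over $K$ contains a member or misses a member. Modulo mutual cofinality they form a poset $\D_n$. Our main result (Theorem \ref{main}) states that
\[
\D_n\longrightarrow\V_n,\qquad \dd\longmapsto\mu_\dd,\qquad \mu_\dd(f)=\max_{D\in\dd}\ \min_{c\in D}\ v(f(c)),
\]
is an isomorphism of posets. The hard part is surjectivity: every valuation has a basis of neighbourhoods formed by \emph{irreducible} polydiskoids (Theorem \ref{cofinal}). No extension of $K$ or of $K(x)$ appears in this statement, and neither the rank, the characteristic nor the defect is restricted.

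Our statement differs from that of \cite{NN} in the presence of the polynomial $g$, and in the use of coefficients in $K$ instead of $K^h$. Both changes are forced, for every $n\ge2$. Over the field of complex Puiseux series, some valuations cannot even be approximated from below if we require $g=1$ (Theorem \ref{needg}). Also, for $\La=\Gamma$, restriction from $K^h[x]$ to $K[x]$ is an isomorphism of posets if and only if $K$ is dense in $K^h$ (Theorem \ref{dense}).

Section \ref{secBack} collects the tools we need. In Section \ref{secPoly} we characterize irreducibility through a version of the Shilov boundary in arbitrary rank, and we lift it to finite covers. Section \ref{secCurves} contains two results on function fields of one variable. In Section \ref{secMain} they are combined, by induction on $n$, to prove the main theorem. The idea of basing such an induction on Kuhlmann's stability and henselian rationality theorems comes from work on local uniformization \cite{KK}. Section \ref{secComp} compares the result with the case $n=1$.

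\section{Background on valuations and definable sets}\label{secBack}

\subsection{Monomial valuations}
All valuations on $K$-algebras are assumed to extend $v$. They take values in $\La\infty$ unless we say otherwise.

A valuation $\mu$ on a $K$-algebra $R$ is {\bf monomial} in $t_1,\dots,t_d\in R$, with weights $\dta_1,\dots,\dta_d\in\La$, if
\[
\mu\Big(\sum\nolimits_\alpha a_\alpha t^\alpha\Big)=\min\nolimits_\alpha\{v(a_\alpha)+\alpha_1\dta_1+\dots+\alpha_d\dta_d\}\qquad(a_\alpha\in K).
\]
For $R$ finitely generated, $\mu$ is {\bf Abhyankar} if it is monomial in some $d$ elements, where $d=\dim R/\supp(\mu)$. This amounts to equality in Abhyankar's inequality.

\begin{lemma}\label{compare}
Let $R_1\subseteq R$ be an algebraic extension of domains. Let $\nu\le\xi$ be valuations on $R$ which coincide on $R_1$ and have trivial support there. Then $\nu=\xi$.
\end{lemma}

\begin{proof}
For a nonzero $h\in R$, take $h'\in R$ with $0\ne hh'\in R_1$. From $\nu(h)+\nu(h')=\xi(h)+\xi(h')<\infty$ and $\nu\le\xi$ we get $\nu(h)=\xi(h)$.
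\end{proof}

Let $M$ be a valued field. For $a\in M$ and $\dta\in\La$, let $\om_{a,\dta}$ be the valuation on $M(t)$ which is monomial over $M$ in $t-a$, with weight $\dta$. If $\dta$ is in the value group of $M$, we also write $\om_B$, where $B=B(a,\dta)$ is the closed ball.

Suppose that $M$ is algebraically closed. An extension $\mu$ of its valuation to $M(t)$ is either some $\om_{a,\dta}$, or it is immediate. In the second case, the balls $B(a,\dta)\subseteq M$ with $\dta\in\mu M$ and $\dta\le\mu(t-a)$ form a chain with empty intersection. Each $f\in M[t]$ then has the constant value $\mu(f)$ on all sufficiently small balls of this chain \cite{APZ,Kuhl}.

\begin{theorem}\cite[Theorem A]{Rig}\label{rigid}
Let $F$ be a valued field and $\La'$ a divisible ordered group containing its value group. Restriction is an isomorphism between the posets of $\La'$-valued extensions of the valuation to $F^h[t]$ and to $F[t]$, nontrivial supports being allowed.
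\end{theorem}

\begin{lemma}\label{balls}
Let $M$ be a valued algebraic closure of $F$, and $\om=\om_{a,\dta}$ with $a\in M$. Let $\tau$ be an element of a valued extension of $M$, such that $v(f(\tau))\ge\om(f)$ for all $f\in F[t]$. Then $v(\tau-\sg a)\ge\dta$ for some $\sg\in\aut(M/F^h)$.
\end{lemma}

\begin{proof}
Let $\phi=\prod_j(t-a_j)$ be the minimal polynomial of $a$ over $F^h$, with the roots numbered so that $\dta'=v(\tau-a_1)$ is maximal. Since all $a_j$ are conjugate over $F^h$,
\[
v(\phi(\tau))=\sum\nolimits_j\min\{\dta',v(a_1-a_j)\},\qquad \om(\phi)=\sum\nolimits_j\min\{\dta,v(a_1-a_j)\}.
\]
By Theorem \ref{rigid}, $v(\phi(\tau))\ge\om(\phi)$. Hence $\dta'\ge\dta$.
\end{proof}

\subsection{Points and valuations}
A {\bf point} of a finitely generated $K$-algebra $R$ is a $K$-homomorphism $c\colon R\to\Om$; we write $h(c)$ for $c(h)$. A set of points is {\bf definable} if it is given by a first-order formula with parameters in $K\cup\La$, in the language with one sort for the field and one for the value group.

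In this language, algebraically closed nontrivially valued fields eliminate quantifiers \cite[Theorem 2.1.1]{HHM}. Thus, the truth of a formula at $c$ depends only on finitely many values $v(h(c))$, with $h\in R$. Moreover, any valuation $\rho$ on a $K$-algebra, with values in any ordered group containing $\La$, has a {\bf realization}: a homomorphism $c$ into an elementary extension of $\Om$ such that $\rho(h)=v(h(c))$ for all $h$.

We say that $\rho$ {\bf lies on} a definable set $X$, or that $X$ is a {\bf neighbourhood} of $\rho$, if its realizations satisfy the formula defining $X$. We use the same words for a valuation on a larger ring whose restriction lies on $X$. Quantifier elimination has the following consequences.

\begin{enumerate}
\item[(Q1)] If $\rho$ lies on $X$, then $X\ne\emptyset$. Hence, $\rho$ satisfies every definable condition which holds at all points of $X$.
\item[(Q2)] Every neighbourhood of a $\La$-valued $\mu$ contains, for some finite $T\subseteq R$, the set
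$N(\mu,T)=\{c\mid v(h(c))=\mu(h)\mbox{ for all }h\in T\}$.
\item[(Q3)] A nonempty definable subset of $\La$ which is bounded below has an infimum in $\La$.
\end{enumerate}

\subsection{Finite extensions}
Let $L/F$ be a finite field extension and $\mu$ a valuation on $L$. Its {\bf local degree} over $F$ is $\ell(\mu)=[L^h:F^h]$. It is at least the product $ef$ of the ramification index and the residue degree. If $L/F$ is normal, the extensions of $\mu_{\mid F}$ are the $\mu\circ\sg$ for $\sg\in\aut(L/F)$, and the stabilizer of $\mu$ is its {\bf decomposition group}.

\defn An element $s\in L$ {\bf selects} $\mu$ over $F$ if $\mu$ is the only extension $\rho$ of $\mu_{\mid F}$ to $L$ with $\rho(s)>0$.\medskip

Such elements exist by the weak approximation theorem \cite[Theorem 3.2.7]{EP}.

Let $\rho_0$ be a valuation on $F$. The algebra $L\otimes_FF^h$ is the product of the henselizations of $L$ at the extensions $\rho$ of $\rho_0$. Hence, if $\chi_s$ is the characteristic polynomial of $s\in L$ over $F$, we have
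\begin{equation}\label{count}
\sum\nolimits_{\rho(s)>0}\ell(\rho)=\mbox{number of roots of $\chi_s$ with positive value}.
\end{equation}

\begin{lemma}\label{select}
Suppose that $s$ selects $\mu$ over $F$.
\begin{enumerate}
\item[(a)] For each finite $S\subseteq L$ there is a finite $S_1\subseteq F$ such that every valuation $\rho$ on $L$, with $\rho=\mu$ on $S_1$ and $\rho(s)>0$, agrees with $\mu$ on $S$.
\item[(b)] If $\rho_0$ agrees with $\mu$ on the coefficients of $\chi_s$, then the sum in (\ref{count}) is $\ell(\mu)$.
\item[(c)] Extend $\mu$ to a finite normal extension $E/F$ containing $L$, and let $H$ be its decomposition group. If $\nu$ is an $H$-invariant valuation on $E$ which agrees with $\mu$ on the $F$-conjugates of $s$, then $s$ selects $\nu_{\mid L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, an ultraproduct of counterexamples is a valuation $\rho$ on $L$ which equals $\mu$ on $F$, satisfies $\rho(s)>0$, and differs from $\mu$ on $S$. Its values lie in $\La\infty$, because $L/F$ is algebraic. This contradicts the choice of $s$.

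Item (b) holds because the right-hand side of (\ref{count}) depends only on the Newton polygon of $\chi_s$.

For (c), suppose that $\nu(\sg s)>0$ for some $\sg\in\aut(E/F)$. Then $\mu(\sg s)>0$, so that $\mu\circ\sg=\mu$ on $L$. Thus, $\mu\circ\sg=\mu\circ\sg'$ for some $\sg'\in\aut(E/L)$. Hence $\sg\in H\sg'$, and $\nu\circ\sg=\nu\circ\sg'$ coincides with $\nu$ on $L$.
\end{proof}

\begin{theorem}[Kuhlmann]\label{kuhlmann}
Let $M$ be algebraically closed, $L/M(t)$ a finite extension and $\mu$ a valuation on $L$.
\begin{enumerate}
\item[(a)] \cite[Theorem 1.1]{K1} If $\mu$ restricts to some $\om_{a,\dta}$, then $\ell(\mu)=ef$ over $M(t)$.
\item[(b)] \cite[Theorem 1.1]{K2} If $L/M$ is immediate, then $L\subseteq M(z)^h$ for some $z\in L$.
\end{enumerate}
\end{theorem}

\section{Polydiskoids}\label{secPoly}

\subsection{Boundary valuations}
Let $R=K[t_1,\dots,t_m]$ be a domain of dimension $d$. A {\bf Weierstrass set} of $R$ is a nonempty set of points of the form
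\[
X=\{c\mid v(t_i(c))\ge\dta_i\ \mbox{ for }1\le i\le m\},\qquad \dta_i\in\La.
\]
The generators $t_i$ and the radii $\dta_i$ are part of the data. Every element of $R$ has its values on $X$ bounded below.

\defn A {\bf boundary valuation} of $X$ is a valuation on $R$ which lies on $X$ and is monomial in $d$ of the generators $t_i$, with the corresponding $\dta_i$ as weights. A generator $t_i$ is {\bf idle} if $v(t_i(c))>\dta_i$ for all $c\in X$.\medskip

By (Q1), an idle generator is never one of these $d$ generators. The next result is a form of the maximum modulus principle, valid in any rank.

\begin{proposition}\label{maxmod}
For all $h\in R$, the minimum $\mu_X(h)=\min\{v(h(c))\mid c\in X\}$ exists, and it equals $\xi(h)$ for some boundary valuation $\xi$. The function $\mu_X$ is a valuation if and only if $X$ has a unique boundary valuation, which is then $\mu_X$.
\end{proposition}

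\begin{proof}
All irreducible components of $\operatorname{Spec}(R\otimes_K\Om)$ have dimension $d$, and their boundary valuations over $\Om$ restrict to boundary valuations of $X$. Thus, for the first statement we may assume that $K=\Om$ and, after scaling, that all $\dta_i=0$. Let $\oo$, $\m$, $k$ be the valuation ring, maximal ideal and residue field of $\Om$. Put $A=\oo[t_1,\dots,t_m]$.

Suppose that $h$ does not vanish identically on $X$. By (Q3), we may scale $h$ so that $\inf_Xv(h)=0$. We claim that $1\notin\m A[1/h]$. Otherwise, $1=\pi\sum_{j=0}^Na_jh^{-j}$ with $0\ne\pi\in\m$, $a_j\in A$ and $N\ge1$. This gives $v(h(c))\ge v(\pi)/N$ for all $c\in X$, a contradiction.

Hence, the integral flat $\oo$-scheme $\operatorname{Spec}A[1/h]$ has a nonempty special fibre. Over a valuation ring, such a fibre has pure dimension equal to that of the generic fibre \cite[Lemme 14.3.10]{EGA}. Let $\xi$ be a valuation of the fraction field of $R$, with values in some group containing $\La$, centred at a generic point of the special fibre. Then $\xi$ lies on $X$ and $\xi(h)\le0$. By (Q1), the infimum is attained and $\xi(h)=0$. Moreover, the residues $\bar t_1,\dots,\bar t_m,\bar h$ generate a field of transcendence degree $d$ over $k$.

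If $\bar h$ were transcendental over $k(\bar t_1,\dots,\bar t_m)$, we could compose $\xi$ with a valuation of its residue field which is trivial on this subfield and negative at $\bar h$. The composite would lie on $X$ and be negative at $h$, against (Q1). Therefore, $d$ of the $\bar t_i$ are algebraically independent, and $\xi$ is monomial in the corresponding $t_i$. As $R$ is algebraic over the algebra they generate, $\xi$ is $\La$-valued. It is a boundary valuation.

Taking $h=1$, we see that boundary valuations exist. If $h$ vanishes on $X$, any of them gives it the value $\infty$, by (Q1). This proves the first statement. In particular, a unique boundary valuation must be equal to $\mu_X$.

Conversely, suppose that $\mu_X$ is a valuation, and let $\xi$ be a boundary valuation, monomial in $t_1,\dots,t_d$, say. Then $\mu_X\le\xi$ by (Q1), while $\mu_X\ge\xi$ on $K[t_1,\dots,t_d]$. By Lemma \ref{compare}, $\xi=\mu_X$.
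\end{proof}

\subsection{Irreducible polydiskoids}
For $f\in K[x]$, consider the closed and open {\bf diskoids}
\[
D(f,\dta)=\{c\in\Om^n\mid v(f(c))\ge\dta\},\qquad D^{\rm o}(f,\dta)=\{c\in\Om^n\mid v(f(c))>\dta\}.
\]

\defn A {\bf polydiskoid} is a nonempty set $D$ as in (\ref{polyd}), on which the values of $x_1,\dots,x_n$ are bounded below. We call $g$ its {\bf denominator}. We say that $D$ is {\bf irreducible} if, for all $f,h\in K[x]$ and $\alpha,\beta\in\La$,
\[
D\subseteq D^{\rm o}(f,\alpha)\cup D^{\rm o}(h,\beta)\ \Longrightarrow\ D\subseteq D^{\rm o}(f,\alpha)\ \mbox{ or }\ D\subseteq D^{\rm o}(h,\beta).
\]

Finitely many equalities $v(g_j)=\epsilon_j\in\La$ are equivalent to the inequalities $v(g_j)\ge\epsilon_j$ together with $v(\prod g_j)=\sum\epsilon_j$. Thus, nonempty finite intersections of polydiskoids are polydiskoids, and so is $N(\mu,T)$ if $\mu\in\V_n$ and $x_1,\dots,x_n\in T$.

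\begin{lemma}\label{muD}
For every polydiskoid $D$ and every $f\in K[x]$, the minimum
\[
\mu_D(f)=\min\{v(f(c))\mid c\in D\}
\]
exists. Moreover, $D$ is irreducible if and only if $\mu_D$ is a valuation. In this case, $\mu_D$ is Abhyankar, and it is the smallest valuation lying on $D$.
\end{lemma}

\begin{proof}
The set $D$ is a finite union of Weierstrass sets of domains $K[x][1/g]/\mathfrak p$, where $\mathfrak p$ is a minimal prime over the $f_i$ with $\dta_i=\infty$. As generators we take the $x_j$, the remaining $f_i$, $g$ and $1/g$. Hence, the minimum exists.

The implication defining irreducibility holds exactly when any two polynomials attain their minima at a common point. This is equivalent to the multiplicativity of $\mu_D$. In that case, $D$ is a Weierstrass set of the domain
\[
R_D=(K[x]/\supp(\mu_D))[1/g].
\]
Since $v(g)$ is constant on $D$, the minimum is a valuation on $R_D$ too. By Proposition \ref{maxmod}, it is the unique boundary valuation. The last statement follows from this and (Q1).
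\end{proof}

\begin{proposition}\label{units}
If $f\in K[x]$ has no zero on an irreducible polydiskoid $D$, then $v(f)$ is constant on $D$.
\end{proposition}

\begin{proof}
Suppose that $v(f)$ is not bounded above on $D$. By compactness, $D$ has a point $c$ in an elementary extension of $\Om$ with $v(f(c))>\La$. Each value $v(h(c))$, for $h\in R_D$, is bounded below by an element of $\La$. Hence, on replacing by $\infty$ the values which exceed $\La$, we still get a valuation on $R_D$. It lies on $D$ and has $f$ in its support. By (Q1), $f$ has a zero on $D$, which is false.

Therefore, $D$ is a Weierstrass set of $R_D[1/f]$, with $1/f$ as an additional idle generator. Its only boundary valuation is still $\mu_D$. Proposition \ref{maxmod}, applied to $1/f$, gives $v(f(c))\le\mu_D(f)$ for all $c\in D$.
\end{proof}

\subsection{Lifting to finite covers}
Let $R\supseteq K[x]$ be a finitely generated domain, whose fraction field $L$ is finite over $K(x)$. For $s\in R$ and $D\subseteq\Om^n$, let $D_s$ be the set of points $c$ of $R$ which lie above $D$ and satisfy $v(s(c))>0$.

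\begin{lemma}\label{lift}
Suppose that $s$ selects a valuation $\mu$ on $L$ over $K(x)$. Then $\mu$ has a neighbourhood $N\subseteq\Om^n$ with the following property. Let $D\subseteq N$ be an irreducible polydiskoid such that $\mu_D$ has trivial support and has an extension $\nu$ to $L$ selected by $s$. Then $D_s$ is a Weierstrass set of $R[1/g]$, for some denominator $g$ of $D$, and
\[
\nu(h)=\min\{v(h(c))\mid c\in D_s\}\quad\mbox{ for all }h\in R.
\]
In particular, $\nu\le\rho$ on $R$, for every valuation $\rho$ on $L$ which lies on $D$ and has $\rho(s)>0$.
\end{lemma}

\begin{proof}
Take $0\ne g_0\in K[x]$ such that $R[1/g_0]$ is finite over $K[x][1/g_0]$, and $\eta\in\La$ with $0<\eta<\mu(s)$. Let $N$ be the set of all $b\in\Om^n$ such that $v(g_0(b))=\mu(g_0)$, and no point $c$ of $R$ above $b$ has $0<v(s(c))\le\eta$. The points above a realization of $\mu_{\mid K[x]}$ realize extensions of this valuation to $L$. Hence, $\mu$ lies on $N$.

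For $D\subseteq N$, we may choose a denominator $g$ divisible by $g_0$. To the generators which present $D$ as a Weierstrass set of $K[x][1/g]$, add $s$ with radius $\eta$. Add also a finite set of generators of $R$. These are integral over $K[x][1/g]$, so their values on $D_s$ have strict lower bounds, which we take as radii. This presents $D_s$, which is nonempty because $\nu$ lies on it, and all the added generators are idle.

Thus, a boundary valuation of $D_s$ restricts to a boundary valuation of $D$, that is, to $\mu_D$. Being positive at $s$, it equals $\nu$. We conclude by Proposition \ref{maxmod} and (Q1).
\end{proof}

\section{Valuations on function fields of one variable}\label{secCurves}

In this section, $M\supseteq K$ is algebraically closed and $L=M(t,\theta_1,\dots,\theta_k)$ is a finite extension of $M(t)$. We modify a valuation on $L$ in two ways, without letting it split into several valuations.

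\subsection{From nests to balls}

\begin{proposition}\label{toball}
Suppose that $L/M(t)$ is normal. Let $\mu$ be a valuation on $L$, selected by $s$ over $M(t)$, and let $S\subseteq L$ be finite. Endow $M$ with the valuation $\mu$. There exist $a\in M$, $\dta\le\mu(t-a)$ and an extension $\om$ of $\om_{a,\dta}$ to $L$, such that $s$ selects $\om$ and $\om=\mu$ on $S$.
\end{proposition}

\begin{proof}
If $\mu$ restricts to some $\om_{a,\dta}$, take $\om=\mu$. Otherwise, $L/M$ is immediate. By Theorem \ref{kuhlmann}(b), $\mu$ has local degree one over $M(z)$ for some $z\in L$. Let $\mathcal B$ be the chain of balls attached to $\mu_{\mid M(z)}$, and let $s'$ select $\mu$ over $M(z)$. Let $H$ be the decomposition group of $\mu$ over $M(t)$. Take a finitely generated $M$-algebra $R$ with fraction field $L$, containing $t$, $s'$ and $\sg z$ for all $\sg\in H$.

By Lemma \ref{select}(b), for all sufficiently small $B\in\mathcal B$, the element $s'$ selects an extension $\rho_B$ of the valuation $\om_B$ of $M(z)$. By Lemma \ref{select}(a), $\rho_B$ agrees with $\mu$ on any given finite set once $B$ is small enough. Let us apply Lemma \ref{lift} to $M[z]\subseteq R$, with $M$ in the role of both $K$ and $\Om$. We find $B_0=B(b_0,\ga_0)\in\mathcal B$ such that
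\begin{equation}\label{chain}
\rho_B\le\rho_{B'}\le\mu\ \mbox{ on }R,\quad\mbox{ for all }B'\subseteq B\subseteq B_0\mbox{ in }\mathcal B.
\end{equation}
Fix $B\subseteq B_0$ so small that $\om:=\rho_B$ agrees with $\mu$ on $S$ and on all $M(t)$-conjugates of $s$, $s'$ and $z-b_0$.

Let us show that $\om\circ\sg=\om$ for all $\sg\in H$. Since $\om\circ\sg$ is residue-transcendental over $M$, it restricts on $M(z)$ to $\om_{B'}$ for some ball $B'$. By (\ref{chain}), $\om\circ\sg\le\mu\circ\sg=\mu$ on $M[z]$, so that $B'\in\mathcal B$. Also,
\[
\om(\sg(z-b_0))=\mu(z-b_0)\ge\ga_0,\qquad \om(\sg s')=\mu(s')>0.
\]
Hence, $B'\subseteq B_0$ and $\om\circ\sg=\rho_{B'}$. One of the balls $B,B'$ contains the other, so $\om$ and $\om\circ\sg$ are comparable on $R$ by (\ref{chain}). They coincide on $M[t]$, and Lemma \ref{compare} shows that they are equal.

By Lemma \ref{select}(c), $s$ selects $\om$. Finally, $\om$ restricts on $M(t)$ to some $\om_{a,\dta}$, and $\dta=\om(t-a)\le\mu(t-a)$ by (\ref{chain}).
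\end{proof}

\subsection{Moving the valuation of the base field}
The next result is close in spirit to the study of extensions of Gauss valuations in \cite{Ducros}.

\begin{proposition}\label{move}
Let $\om$ be a valuation on $L$ which restricts to $\om_{a,\dta}$ and is selected by $s$ over $M(t)$. Let $S\subseteq L$ be finite. For every field $K\subseteq E_0\subseteq M$ containing a certain finite set, the field $E=E_0(t,\theta_1,\dots,\theta_k)$ contains $s$ and $S$, and there is a finite $S_0\subseteq E_0$ with the following property.

Every valuation $\nu_0$ on $E_0$ which agrees with $\om$ on $S_0$ has an extension $\nu$ to $E$ such that
\begin{enumerate}
\item[(i)] $\nu$ is monomial over $(E_0,\nu_0)$ in $t-a$, with weight $\dta$;
\item[(ii)] $s$ selects $\nu$ over $E_0(t)$;
\item[(iii)] $\nu=\om$ on $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ell$ be the local degree of $\om$ over $M(t)$, and let $\kappa$ be the residue field of $M$. We take $E_0$ so large that $[E:E_0(t)]=[L:M(t)]$, that $E_0$ contains $a$ and the elements of $M$ chosen below, and that $E$ contains $s$, $S$ and the element $y$ chosen below.\medskip

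\noindent{\bf Claim. }There is a finite $S_2\subseteq E$ such that every valuation $\nu$ on $E$ which satisfies (i) and agrees with $\om$ on $S_2$ has local degree at least $\ell$ over $E_0(t)$.\medskip

Suppose first that $\dta=\om(b)$ for some $b\in M$, and put $u=(t-a)/b$. By Theorem \ref{kuhlmann}(a), the residue field of $L$ has degree $\ell$ over $\kappa(\bar u)$. Since $\kappa$ is perfect, all finite extensions of $\kappa(\bar u)$ are simple. Take $y\in L$ whose residue is a generator, integral over $\kappa[\bar u]$. Lift its minimal polynomial to $Q\in M[U,Y]$, with integral coefficients and monic of degree $\ell$ in $Y$. Then $\om(Q(u,y))>0$.

To be integral with absolutely irreducible reduction is a definable condition on the coefficients of $Q$. By (Q2), it holds for every valuation which agrees with $\om$ on a certain finite subset of $E_0$. Let $S_2$ consist of this set, $b$ and $Q(u,y)$. For $\nu$ as in the Claim, the residue of $u$ is transcendental over the residue field of $E_0$, and the residue of $y$ is a root of the irreducible polynomial $\bar Q(\bar u,Y)$. Hence, $\nu$ has residue degree at least $\ell$.

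Suppose now that $\dta\notin\om M$. Then $L$ has residue field $\kappa$ and, by Theorem \ref{kuhlmann}(a), value group $\om M\oplus\Z\,\dta/\ell$. Take $y\in L$ of value $\dta/\ell$. After multiplying it by a unit of $M$, we have $\om(y^\ell-(t-a))>\dta$. Let $S_2=\{y^\ell-(t-a)\}$. For $\nu$ as in the Claim, the initial forms in the graded algebra of $\nu$ satisfy $\inn(y)^\ell=\inn(t-a)$. By (i), $\inn(y)$ is transcendental over the graded algebra of $E_0$, and the initial forms of elements of $E_0[t]$ are polynomials in $\inn(y)^\ell$. Hence, $1,\inn(y),\dots,\inn(y)^{\ell-1}$ are linearly independent over the graded algebra of $E_0(t)$, so that $ef\ge\ell$. The Claim is proved.\medskip

The characteristic polynomials of $s$ in $E/E_0(t)$ and in $L/M(t)$ coincide. By (\ref{count}) and the Claim applied to $\om$, the element $s$ selects $\om_{\mid E}$, whose local degree is $\ell$. Let $S_1\subseteq E_0(t)$ be the set attached to $S\cup S_2$ by Lemma \ref{select}(a), enlarged by the coefficients of $\chi_s$. Write the elements of $S_1$ as quotients of polynomials in $t-a$, and let $S_0$ be the set of their coefficients.

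If $\nu_0=\om$ on $S_0$, then its monomial extension to $E_0(t)$ agrees with $\om$ on $S_1$. Consider the extensions of the latter to $E$ which are positive at $s$. Their local degrees add up to $\ell$, by Lemma \ref{select}(b). Each of them agrees with $\om$ on $S\cup S_2$, and so has local degree at least $\ell$. Thus, there is exactly one.
\end{proof}

\section{Parametrization of valuations on $K[x_1,\dots,x_n]$}\label{secMain}

\subsection{Irreducible neighbourhoods}
In order to argue by induction, we must keep track of the decomposition group in an arbitrary finite normal extension.

\begin{proposition}\label{induction}
Let $E$ be a finite normal extension of $F=K(x_1,\dots,x_n)$, and $\mu$ a valuation on $E$ with decomposition group $H$. Let $S\subseteq E$ be finite, and let $N\subseteq\Om^n$ be a neighbourhood of $\mu$. Then, there exist an irreducible polydiskoid $D\subseteq N$ on which $\mu$ lies, and an $H$-invariant valuation $\nu$ on $E$, such that
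\[
\nu_{\mid K[x]}=\mu_D\qquad\mbox{and}\qquad \nu=\mu\ \mbox{ on }S.
\]
\end{proposition}

\begin{proof}
For $n=0$, take $\nu=\mu$. Let $n>0$, and write $t=x_n$, $F_0=K(x_1,\dots,x_{n-1})$. By (Q2), we may assume that $N=N(\mu,T)$ with $x_1,\dots,x_n\in T$. Extend $\mu$ to an algebraic closure of $F$. We are free to enlarge $E$, since decomposition groups map onto decomposition groups under restriction.\medskip

\noindent{\bf Step 1: a ball in the last variable. }Let $M$ be the algebraic closure of $F_0$ and $L=EM$. Let $s\in L$ select $\mu$ over $M(t)$. Enlarge $S$, inside $L$, so that it contains $T$ and all $F$-conjugates of $s$. Let $a,\dta,\om$ be given by Proposition \ref{toball}. Since $\dta\le\mu(t-a)$, we have $\om\le\mu$ on $M[t]$.

Embed $M$ in an elementary extension $\Om'$ of $\Om$, by a realization of $\mu_{\mid M}$. By Lemma \ref{balls} and compactness, there are $f_1,\dots,f_r\in F_0[t]$ such that, for all $\tau\in\Om'$,
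\begin{equation}\label{fibre}
\begin{gathered}
v(f_i(\tau))\ge\om(f_i)\ \mbox{ for all }i\\
\Longrightarrow\quad v(\tau-\sg a)\ge\dta\ \mbox{ for some }\sg\in\aut(M/F_0^h).
\end{gathered}
\end{equation}
Clearing denominators, we may assume that $f_i\in K[x]$.

Apply Proposition \ref{move} to $\om$ and $S\cup\{f_1,\dots,f_r\}$, with $E_0$ finite and normal over $F_0$. Replace $E$ by $EE_0$, and let $S_0\subseteq E_0$ be the resulting finite set.\medskip

\noindent{\bf Step 2: the base. }Let $s_0\in E_0$ select $\mu$ over $F_0$. Let $R_0$ be a finitely generated $K$-algebra with fraction field $E_0$, containing $x_1,\dots,x_{n-1}$, $a$ and $s_0$. Consider the following definable condition on $b\in\Om^{n-1}$.

\begin{enumerate}
\item[($*$)] For each $\tau$ with $v(f_i(b,\tau))\ge\om(f_i)$ for all $i$, there is a point $b'$ of $R_0$ above $b$ such that $v(s_0(b'))>0$ and $v(\tau-a(b'))\ge\dta$.
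\end{enumerate}

By (\ref{fibre}), it holds at our realization of $\mu$, with $b'=\sg_{\mid R_0}$. Hence, it defines a neighbourhood of $\mu_{\mid F_0}$. Let $N_0$ be its intersection with the neighbourhood given by Lemma \ref{lift} for $R_0$ and $s_0$.

Add to $S_0$ the elements $\sg s_0$ and $a-\sg a$, for all $\sg\in\aut(E_0/F_0)$. Let $H_0$ be the decomposition group of $\mu$ in $E_0/F_0$. By induction, $\mu$ lies on an irreducible polydiskoid $D_0\subseteq N_0$ such that $\mu_{D_0}$ extends to an $H_0$-invariant valuation $\nu_0$ on $E_0$, with $\nu_0=\mu$ on $S_0$. By Lemma \ref{select}(c), $s_0$ selects $\nu_0$.

Let $\nu$ be the extension of $\nu_0$ to $E$ given by Proposition \ref{move}. It satisfies $\nu=\om=\mu$ on $S$, and $\nu(f_i)=\om(f_i)$ for all $i$.\medskip

\noindent{\bf Step 3: invariance. }An element $\sg\in H$ fixes $t$ and restricts to an element of $H_0$. From $\mu(t-\sg a)=\mu(t-a)\ge\dta$ we get $\nu_0(a-\sg a)=\mu(a-\sg a)\ge\dta$. Thus, $\nu$ is also monomial over $E_0$ in $t-\sg a$, with weight $\dta$. Since $\nu_0\circ\sg=\nu_0$, it follows that $\nu\circ\sg=\nu$ on $E_0(t)$. Moreover, $\nu(\sg s)=\mu(\sg s)=\mu(s)>0$. As $s$ selects $\nu$, we conclude that $\nu\circ\sg=\nu$.\medskip

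\noindent{\bf Step 4: the polydiskoid. }Define
\[
D=\{(b,\tau)\in N\mid b\in D_0,\ v(f_i(b,\tau))\ge\om(f_i)\mbox{ for all }i\}.
\]
Both $\mu$ and $\nu$ lie on $D$. Hence, $D$ is a polydiskoid and $\mu_D\le\nu$ on $K[x]$.

Conversely, take $(b,\tau)\in D$ and let $b'$ be as in ($*$). Any $h\in K[x]$ has an expansion $h=\sum_jh_j(t-a)^j$ with $h_j\in R_0$. By Lemma \ref{lift}, $v(h_j(b'))\ge\nu_0(h_j)$. Therefore,
\[
v(h(b,\tau))\ge\min\nolimits_j\{\nu_0(h_j)+j\dta\}=\nu(h).
\]
Thus, $\mu_D=\nu_{\mid K[x]}$, and $D$ is irreducible by Lemma \ref{muD}.
\end{proof}

\begin{theorem}\label{cofinal}
Every neighbourhood $N$ of a valuation $\mu\in\V_n$ contains an irreducible polydiskoid on which $\mu$ lies.
\end{theorem}

\begin{proof}
Let $R_1=K[x]/\supp(\mu)$, with fraction field $L$. Take a Noether normalization $K[z]=K[z_1,\dots,z_d]\subseteq R_1$. Let $s$ select $\mu$ over $K(z)$, and choose $0\ne g_1\in K[z]$ such that $s$ belongs to $R=R_1[1/g_1]$.

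Consider the set of all $b\in\Om^d$ such that $v(g_1(b))=\mu(g_1)$, and all points $c$ of $R$ above $b$ with $v(s(c))>0$ belong to $N$. It is a neighbourhood of $\mu_{\mid K[z]}$, because $s$ selects $\mu$. Let $N'$ be its intersection with the neighbourhood given by Lemma \ref{lift}.

Extend $\mu$ to the normal closure of $L/K(z)$, and apply Proposition \ref{induction} to $N'$ and the set of conjugates of $s$. We obtain an irreducible polydiskoid $D\subseteq N'$ and a valuation $\nu$. By Lemma \ref{select}(c), $s$ selects $\nu_{\mid L}$. By Lemma \ref{lift}, $D_s$ is a Weierstrass set of $R_1[1/gg_1]$, and the minimum over $D_s$ is the valuation $\nu$. Since $v(gg_1)$ is constant on $D_s$, we may clear denominators in its defining inequalities. Hence, $D_s$ is an irreducible polydiskoid in $\Om^n$. It is contained in $N$, and $\mu$ lies on it.
\end{proof}

\subsection{Nests of polydiskoids}\mbox{}

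\defn A {\bf nest} is a nonempty set $\dd$ of irreducible polydiskoids, such that the intersection of any two members contains a member. It is {\bf decisive} if, for each $f\in K[x]$, there is a member on which $f$ vanishes either everywhere or nowhere. Two nests are {\bf equivalent} if each member of either one contains a member of the other.\medskip

For instance, a chain of closed balls with empty intersection, in an algebraically closed $K=\Om$, is a decisive nest.

Let $\D_n$ be the set of equivalence classes of decisive nests. We write $[\dd]\le[\ee]$ if every closed diskoid $D(f,\dta)$, with $\dta\in\La\infty$, which contains a member of $\dd$ also contains a member of $\ee$.

\begin{theorem}\label{main}
For every valued field $(K,v)$ and every $n$, the formula
\[
\mu_\dd(f)=\max_{D\in\dd}\ \min_{c\in D}\ v(f(c)),\qquad f\in K[x],
\]
defines an isomorphism of posets $\D_n\to\V_n$, \ $[\dd]\mapsto\mu_\dd$. Its inverse assigns to $\mu$ the class of the nest of all irreducible polydiskoids on which $\mu$ lies.
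\end{theorem}

\begin{proof}
Let $\dd$ be a decisive nest. By Proposition \ref{units}, each $f$ has a constant value on some member. Since $\dd$ is directed, this value is the maximum of all $\mu_D(f)$, and any finite set of polynomials has constant values on a single member. Hence, $\mu_\dd$ is a well-defined valuation. It depends only on $[\dd]$.

Suppose that $\mu_\dd=\mu_\ee$, and let $D\in\dd$ be given by (\ref{polyd}). Then $\mu_\ee(f_i)\ge\dta_i$ and $\mu_\ee(g)=\epsilon$. Thus, $D$ contains any member of $\ee$ on which $f_1,\dots,f_r,g$ have constant values. By symmetry, $[\dd]=[\ee]$.

For $\mu\in\V_n$, let $\dd$ be the set of irreducible polydiskoids on which $\mu$ lies. By Theorem \ref{cofinal}, $\dd$ is a nest, and each $N(\mu,\{f\})$ contains a member. Hence, $\dd$ is decisive and $\mu_\dd=\mu$.

Finally, $D(f,\dta)$ contains a member of $\dd$ if and only if $\mu_\dd(f)\ge\dta$. Therefore, $[\dd]\le[\ee]$ if and only if $\mu_\dd\le\mu_\ee$.
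\end{proof}

Let us see when a nest can be replaced by a single set, or by a sequence. The {\bf hull} $\widehat D$ of a polydiskoid $D$ is the intersection of all closed diskoids containing it. Polynomials have the same minima on $D$ and $\widehat D$, so that $\mu_D\le\mu_{D'}$ if and only if $\widehat D\supseteq\widehat{D'}$.

\begin{corollary}\label{abh}
Let $\dd$ be a decisive nest and $\mu=\mu_\dd$.
\begin{enumerate}
\item[(a)] The valuation $\mu$ is Abhyankar if and only if $\mu=\mu_D$ for some $D\in\dd$. Thus, the poset of Abhyankar valuations is isomorphic to the set of hulls of irreducible polydiskoids, ordered by reverse inclusion.
\item[(b)] If $\La$ has finite rank, there are members $D_1\supseteq D_2\supseteq\cdots$ of $\dd$ such that, for each $f$, we have $\mu(f)=\mu_{D_i}(f)$ for all large $i$.
\end{enumerate}
\end{corollary}

\begin{proof}
All $\mu_D$ are Abhyankar by Lemma \ref{muD}. Conversely, let $\mu$ be monomial in $t_1,\dots,t_d$, where $d=\dim K[x]/\supp(\mu)$. Take $D\in\dd$ on which the $t_i$ and a finite set of generators of $\supp(\mu)$ have constant values. Then $\mu_D\le\mu$ have the same support, and $\mu_D\ge\mu$ on $K[t_1,\dots,t_d]$. Lemma \ref{compare} gives $\mu_D=\mu$.

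For (b), note that every subset of $\La\infty$ has a countable cofinal subset. Let $e_1,e_2,\dots$ be a $K$-basis of $K[x]$. In each coset $e_k+\langle e_1,\dots,e_{k-1}\rangle$, choose countably many polynomials whose $\mu$-values are cofinal among the values on that coset. By induction on $k$, every $f\in\langle e_1,\dots,e_k\rangle$ is a finite sum $\sum_ja_jp_j$, where $a_j\in K$, the $p_j$ are chosen polynomials and $\mu(a_jp_j)\ge\mu(f)$. Hence, it suffices to take a decreasing sequence of members along which each chosen polynomial eventually has constant value.
\end{proof}

\section{Comparison with the case of one variable}\label{secComp}

\subsection{Diskoids in one variable}
Let $n=1$. An Abhyankar valuation $\mu_D$ is the restriction of some $\om_{a,\dta}$, with $a\in\overline K$ and $\dta\in\La\infty$. By Lemma \ref{balls}, whose proof allows $\dta=\infty$, the hull $\widehat D$ is the union of the balls $B(\sg a,\dta)$ for $\sg\in\aut(\overline K/K^h)$. This is a diskoid in the sense of \cite{NN}. For the other valuations, the hulls of the members of the nest form a chain with no common point in $\overline K$. Passing to equivalence classes of valuations replaces $\dta$ by the quasi-cut it determines in $\Gamma$. In this way, Theorem \ref{main} specializes to the parametrization of \cite{NN}. It does not give an independent proof of it, since we have used Theorem \ref{rigid}.

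For $n\ge2$, the ordering does not descend to equivalence classes, which is why we have fixed $\La$. Indeed, for $v$ trivial, the monomial valuations with weights $(1,2)$, $(2,3)$, $(2,4)$ form an increasing chain in which only the two ends are equivalent.

\subsection{The denominator}
In one variable, every valuation is the supremum of a chain of valuations attached to sets defined by inequalities $v(f)\ge\dta$ alone. We show that this fails in higher dimension. Our example has residue characteristic zero; we make no claim about other fields. It is modelled on the valuations at infinity with a non-polynomial key form, studied by Mondal \cite{Mondal}.

\begin{theorem}\label{needg}
Let $K=\Om$ be the field of complex Puiseux series in $\pi$, with $v(\pi)=1$ and $\La=\Q$. For every $n\ge2$, there is an Abhyankar valuation $\mu\in\V_n$ with trivial support, which is not the pointwise supremum of any directed family of valuations $\mu_D$ attached to irreducible polydiskoids with denominator $1$.
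\end{theorem}

\begin{proof}
Put $u=x_1\cdots x_{n-1}$, $z=(x_1-1)/\pi$ and $t=(ux_n-1)/\pi^2$. The polynomial ring $A=K[z,x_2,\dots,x_{n-1},t]$ satisfies $A\subseteq K[x]\subseteq A[1/u]$. Let
\[
a=z^{3/2}+z^{-1},\qquad a'=-z^{3/2}+z^{-1},\qquad \phi=(t-a)(t-a'),
\]
so that $P=z^2\phi=(zt-1)^2-z^5$ belongs to $A$. For $\ga\in\Q$, let $w_\ga$ be the restriction to $K(x)$ of the valuation which is monomial in $z^{1/2},x_2,\dots,x_{n-1},t-a$, with weights $-1/2,0,\dots,0,\ga$. Then,
\begin{equation}\label{wP}
w_\ga(P)=-2+\ga+\min\{\ga,-3/2\}.
\end{equation}
Take $\mu=w_{4/3}$. It is monomial in $x_1,\dots,x_{n-1}$ with weights $0$, and it satisfies $\mu(ux_n-1)=1/2$, $\mu(x_n)=0$ and $\mu(P)=-13/6$.

If the statement fails, there is an irreducible $D=D(h_1,\dta_1)\cap\dots\cap D(h_r,\dta_r)$ with
\[
\mu_D\le\mu,\qquad \mu_D(ux_n-1)>0,\qquad \mu_D(P)>-5/2.
\]
The values $\mu_D(x_i)\le0$ add up to zero, so they all vanish. Hence, $\mu_D=\mu$ on $F_0=K(x_1,\dots,x_{n-1})$, and $\mu_D\le\mu$ on $F_0[t]$. By \cite[Theorem 3.1]{NN}, the commensurable valuations on $F_0[t]$ lying below the restriction of $\om_{a,4/3}$ are the restrictions of the $\om_{a,\ga}$ with $\ga\le4/3$. Thus, $\mu_D=w_\ga$, and $1<\ga\le4/3$ by (\ref{wP}). Write $\theta=3/2-\ga=-w_\ga(\phi)>0$.

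Consider the weighted degree on $\C[z,t]$ with $\deg z=1$, $\deg t=3/2$. For a nonconstant $f\in\C[z,t]$, put $\lambda(f)=-w_\ga(f)/\deg f$.\medskip

\noindent{\bf Claim. }The infimum of $\lambda$ is $\theta/3$, and it is not attained.\medskip

Write $f=p(z)\prod_j(t-\tau_j)$, where the $\tau_j$ are Puiseux series in $1/z$. Then,
\begin{align*}
\deg f&=\deg p+\sum\nolimits_j\max\{\deg\tau_j,3/2\},\\
-w_\ga(f)&=\deg p+\sum\nolimits_j\max\{\deg(\tau_j-a),-\ga\}.
\end{align*}
Let $m$ be the number of roots with leading term $z^{3/2}$. By conjugation, exactly $m$ roots have leading term $-z^{3/2}$, so that $\deg f\ge3m$. Only the first $m$ roots contribute differently to the two sums. Hence, $\deg f+w_\ga(f)\le m(3-\theta)$, and $\lambda(f)\ge\theta/3$.

If equality holds, then $p$ is constant and $f$ has $2m>0$ roots, half of them of the form $a+O(z^{-\ga})$ and the others of the form $a'+O(z^{-\ga})$. Their sum is $2mz^{-1}+O(z^{-\ga})$. Since $\ga>1$, this is not a polynomial in $z$, which is absurd.

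On the other hand, $(t-z^{-1})^e\phi^l\in\C[z^{\pm1}][t]$ is monic in $t$ of degree $2l+e$. Starting from $\phi^j$, subtract successively multiples of these polynomials, for $l<j$ and $e\in\{0,1\}$, by elements of $z^{-1}\C[z^{-1}]$, so as to remove all negative powers of $z$. We obtain $f_j\in\C[z,t]$ with $\deg f_j\ge3j$ and $-w_\ga(f_j)\le j\theta+1/2$. Thus, $\lambda(f_j)$ tends to $\theta/3$, and the Claim follows.\medskip

Expanding the coefficients in powers of $\pi$, we may write
\[
h_i=u^{-k}\sum\nolimits_{q,I}\pi^qx^Ih_{i,q,I},
\]
where the $x^I$ are monomials in $x_2,\dots,x_{n-1}$ and the $h_{i,q,I}\in\C[z,t]$ have bounded degree. On polynomials of bounded degree, $\lambda$ takes finitely many values. By the Claim, there is a rational $\beta$ with $\theta/3<\beta<1$, such that $\beta\le\lambda(h_{i,q,I})$ whenever $h_{i,q,I}$ is nonconstant.

Let $\rho$ be the valuation which is monomial in $z,x_2,\dots,x_{n-1},t$, with weights $-\beta,0,\dots,0,-3\beta/2$. Then $\rho(u)=0$, and $\rho=-\beta\deg$ on $\C[z,t]$. Both $\rho$ and $w_\ga$ are monomial after a substitution with complex coefficients, so
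\[
\rho(h_i)=\min_{q,I}\{q+\rho(h_{i,q,I})\}\ge\min_{q,I}\{q+w_\ga(h_{i,q,I})\}=w_\ga(h_i)\ge\dta_i.
\]
Hence, $\rho$ lies on $D$, and $\rho\ge\mu_D=w_\ga$. This means that $\lambda(f)\ge\beta$ for all nonconstant $f\in\C[z,t]$, contradicting the Claim.
\end{proof}

\subsection{Descent from the henselization}
The parametrization of \cite{NN} is obtained over $K^h$, and then transferred to $K$ by Theorem \ref{rigid}. Let us determine when this transfer is possible in several variables. Denote by $\V_n(K^h)$ the poset $\V_n$ for the base field $K^h$.

\begin{theorem}\label{dense}
Let $v$ be nontrivial, $\La=\Gamma$ and $n\ge2$. The restriction mapping $\V_n(K^h)\to\V_n$ is bijective. It is an isomorphism of posets if and only if $K$ is dense in $K^h$.
\end{theorem}

\begin{proof}
For $\mu\in\V_n$, let $L$ be the fraction field of $K[x]/\supp(\mu)$. An extension of $\mu$ in $\V_n(K^h)$ is given by a valued compositum $LK^h$, which is contained in a henselization $L^h$. There is exactly one valued $K$-embedding of $K^h$ in $L^h$, so that restriction is bijective. It obviously preserves the ordering.

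Suppose that $K$ is dense in $K^h$, and that $\mu,\nu\in\V_n(K^h)$ satisfy $\mu\le\nu$ on $K[x]$. Given $f\in K^h[x]$ and $\ga\in\Gamma$ with $\ga\le\mu(f)$, choose $f'\in K[x]$ such that $\mu(f-f')$ and $\nu(f-f')$ exceed $\ga$. Then $\nu(f')\ge\mu(f')\ge\ga$, so that $\nu(f)\ge\ga$. Hence, $\mu\le\nu$.

Now, suppose that $K$ is not dense. The field $K^h$ is generated by elements $a$ with $v(a)>0$, $P(a)=0$ and $v(P'(a))=0$, for some monic $P\in K[X]$ with integral coefficients. Thus, some such $a$ is not in the closure of $K$. Newton's iteration at least doubles every positive value $v(a-c)$, for $c\in K$. Hence, these values are cofinal in a convex subgroup $\Delta\subsetneq\Gamma$ (compare \cite{K3}). Let $w$ be the coarsening of $v$ with values in $\Gamma/\Delta$. The $w$-residue $\bar a$ of $a$ does not belong to the residue field $Kw$. It is separable over it, because $w(P'(a))=0$.

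Take $\beta\in\Gamma$ with $\beta>\Delta$. On $K^h[x]$, let $\mu$ be monomial in $x_1,x_2-ax_1,x_3,\dots,x_n$ with weights $0,3\beta,0,\dots,0$. Let $\nu$ be monomial in $x_1,\dots,x_n$ with weights $2\beta,2\beta,0,\dots,0$. Evaluation at $x_2-ax_1$ shows that $\mu\not\le\nu$.

However, $\mu\le\nu$ on $K[x]$. It suffices to check this on forms $f\in K[x_1,x_2]$ of degree $d\ge1$, whose coefficients have minimal value $0$. The $w$-reduction of $f(1,X)$ is a nonzero polynomial over $Kw$, so that $\bar a$ is a root of multiplicity $m\le d/2$. The $m$-th Taylor coefficient of $f(1,X)$ at $a$ has some value $\alpha\in\Delta$. Therefore,
\[
\mu(f)\le\alpha+3m\beta<2d\beta=\nu(f).\qedhere
\]
\end{proof}

\end{document}
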